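\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Ann{\operatorname{Ann}}
\def\Pic{\operatorname{Pic}}
\def\Gr{\operatorname{Gr}}
\def\SL{\operatorname{SL}}
\def\Sp{\operatorname{Sp}}
\def\PP{\mathbb P}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\fg{\mathfrak g}
\def\fp{\mathfrak p}
\def\fh{\mathfrak h}

\begin{document}

\title[Local embeddings of smooth Schubert varieties]
{Local embeddings of smooth Schubert varieties \\ respecting varieties of minimal rational tangents}
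\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kim and Park's characterization of standard embeddings of nonlinear smooth Schubert varieties. The image of the embedding is found by linear algebra and one differentiation. The proof also covers the homogeneous case, which they quote from earlier work. Their statement needs a correction: it is false for an explicit list of pairs, including some odd symplectic Grassmannians. We prove it for all other pairs and say which maps fail for the pairs on the list.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex simple Lie group and $P=P(\alpha)$ the maximal parabolic subgroup given by a simple root $\alpha$. We write $(G,\alpha)$ for the \emph{rational homogeneous manifold} $X=G/P$, with Bourbaki's numbering of roots. Its \emph{Schubert varieties} are the orbit closures of a Borel subgroup $B\subset P$. The smooth ones were determined by Hong-Mok \cite{HoM2}, Hong \cite{Ho15} and Hong-Kwon \cite{HK}; see also Richmond-Slofstra \cite{RS}. They are homogeneous and given by subdiagrams of the marked Dynkin diagram, apart from certain linear spaces and horospherical varieties which occur when $\alpha$ is short.

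In the minimal projective embedding of $X$, a smooth Schubert variety $Z$ is covered by lines. The directions of the lines through a general point $z$ form the \emph{variety of minimal rational tangents} (VMRT) $\cC_z(Z)\subset\PP(T_zZ)$. A holomorphic embedding $f\colon U\to X$ of an open subset of $Z$ \emph{respects VMRTs} if
$$df(\cC_z(Z))=\cC_{f(z)}(X)\cap\PP(df(T_zZ))\qquad\text{for general } z\in U.$$

Theorem 1.2 of Kim-Park \cite{KP} states that, for $Z$ nonlinear and $U$ connected, every such $f$ is the restriction of an automorphism of $X$. Kim and Park quote the homogeneous case from Hong-Mok \cite{HoM1} and Hong-Park \cite{HP}. For nonhomogeneous $Z$ they compute second fundamental forms of VMRTs, verify a nondegeneracy condition, apply a non-equidimensional extension theorem, and transport VMRTs along chains of lines.

The statement cannot be proved exactly as printed, for two reasons. The first is a matter of convention. A homogeneous $Z$ may have symmetries which $X$ lacks, such as the duality of $\Gr(2,4)\subset\Gr(2,5)$. So we call an embedding $Z\to X$ \emph{standard} if it is an isomorphism onto a $G$-translate of a Schubert variety. For homogeneous $Z$, Demazure \cite{De} shows that this allows, besides $\Aut(X)$, only isomorphisms of marked subdiagrams and automorphisms of the quadric $(B_3,\alpha_3)\subset(F_4,\alpha_3)$. For nonhomogeneous $Z$ we obtain the conclusion in the original sense.

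The second reason is that there are counterexamples under either convention. Let $\Gr_\omega(k,2\ell)$ be the variety of isotropic $k$-subspaces of a symplectic space $(V,\omega)$ of dimension $2\ell$. Fix a complete flag $(F_j)$ with $F_j^\perp=F_{2\ell-j}$. For $X=\Gr_\omega(k,2\ell)$ put $X(M,N)=\{E\in X: M\subset E\subset N\}$.

\begin{example}\label{examples}
(1) Let $X=\Gr_\omega(5,14)$ and $Z=X(F_3,F_{10})$, the odd symplectic Grassmannian $\Gr_\omega(2,7)$. Identify $(F_{10}/F_3)^*$ with the Lagrangian subspace $F_7$ and set $f(E)=\Ann(E/F_3)\subset F_7$. On both $Z$ and $X$ the VMRT consists of the tangent vectors of rank one, and $df$ is transposition up to sign. So $f$ respects VMRTs. But the members of $f(Z)$ span an isotropic space of dimension $7$, whereas the members of a translate of $Z$ span a space of dimension $10$. Here $df$ interchanges the two factors of a Segre variety, a possibility missed in Proposition 3.6 of \cite{KP}.

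(2) The manifold $X=(B_4,\alpha_2)$ contains the Schubert varieties $Z=(A_3,\alpha_2)=\QQ^4$ and $(B_3,\alpha_1)=\QQ^5$. In the usual affine chart of a quadric the VMRT is $\sum dz_i^2=0$. Thus $z\mapsto(z_1,z_2,z_3,\cos z_4,\sin z_4)$ is a local embedding of $Z$ into $\QQ^5\subset X$ which respects VMRTs. It is not even algebraic.
\end{example}

\begin{definition}\label{exceptional}
A pair $(X,Z)$ is \emph{exceptional} in the following two cases.
\begin{enumerate}
\item[(E1)] $X=\Gr_\omega(k,2\ell)$ and $Z=X(F_a,F_b)$, where $0\le a\le k-2$, $b\in\{2\ell-a-1,\,2\ell-a\}$ and $b\le 2k\le\ell+a$.
\item[(E2)] $Z\cong\Gr(2,d)$ with $4\le d\le d_X$, where $X$ and $d_X$ are as follows.
$$\begin{array}{l|c}
X&d_X\\ \hline
(B_n,\alpha_k),\ 2\le k\le n-2;\quad (D_n,\alpha_k),\ 2\le k\le n-3&4\\
(E_n,\alpha_3)&n-1\\
(E_n,\alpha_5)&5\\
(E_7,\alpha_6),\ (E_8,\alpha_6)&6\\
(E_8,\alpha_7)&8
\end{array}$$
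\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $Z$ be a nonlinear smooth Schubert variety of $X=(G,\alpha)$. Let $f\colon U\to X$ be a holomorphic embedding of a connected open subset of $Z$ which respects VMRTs.
\begin{enumerate}
\item[\rm(1)] If $(X,Z)$ is not exceptional, then $f$ extends to a standard embedding. If moreover $Z$ is not homogeneous, then $f=g|_U$ for some $g\in G$.
\item[\rm(2)] In case {\rm(E1)} the same conclusions hold unless the members of $f(U)$ span an isotropic subspace. In case {\rm(E2)} they hold unless $df$ sends $\cC_z(Z)$ into a single factor of the Segre product $\cC_{f(z)}(X)$. Every exceptional pair admits a nonstandard embedding respecting VMRTs.
\end{enumerate}
\end{theorem}

The proof determines the image $f(U)$ before extending anything. Splitting the hyperplane class of the VMRT gives the position of the tangent spaces of $f(U)$. The symmetry of second derivatives then shows that the Schubert variety tangent to $f(U)$ does not move. After that $f$ is equidimensional, and the ordinary Cartan-Fubini theorem applies. None of the four steps of \cite{KP} listed above is needed, nor is the homogeneous case.

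The use of this symmetry goes back to work on Schubert differential systems in Hermitian symmetric spaces; see Bryant \cite{Br}, Hong \cite{Ho07} and Robles-The \cite{RT}. For subdiagrams, Mok-Zhang \cite{MZ} proved by another method that a submanifold is standard once its VMRTs are known to be in standard position. Related global rigidity theorems are in Hong-Mok \cite{HoM2}, Hong-Kwon \cite{HK} and Ding-Li \cite{DL}; we do not use them. Embeddings of the kind behind (E1) occur in Penkov-Tikhomirov \cite{PT}. For those behind (E2), see Zhang \cite{Zh}, and Blok-Cooperstein \cite{BC} for an analogue in incidence geometry.

As usual we replace $(B_\ell,\alpha_\ell)$, $(C_\ell,\alpha_1)$ and $(G_2,\alpha_1)$ by the isomorphic manifolds associated to long roots, which have the same Schubert varieties. Section 2 collects the tools. Sections 3 and 4 treat the remaining short roots, and so contain all the cases argued in \cite{KP}. Section 5 treats long roots.

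\section{Cartan-Fubini extension and moving frames}

\subsection{Reduction to the image}

We take the classification from Proposition 3.7 of Hong-Mok \cite{HoM2}, Theorem 1.2 of Hong \cite{Ho15} and Theorem 1.3 of Hong-Kwon \cite{HK}. A nonlinear smooth Schubert variety $Z\ne X$ is one of the following:
\begin{itemize}
\item a homogeneous manifold associated to a subdiagram;
\item an odd symplectic Grassmannian $X(F_a,F_{2\ell-a-1})$ in $\Gr_\omega(k,2\ell)$;
\item the horospherical variety $(C_2,\alpha_2,\alpha_1)=\Gr_\omega(2,5)\subset(C_3,\alpha_2)$, or the horospherical variety $(B_3,\alpha_2,\alpha_3)$, in $(F_4,\alpha_3)$.
\end{itemize}
There is none in $(F_4,\alpha_4)$. Every $Z$ is Fano of Picard number $1$, and $\cC_z(Z)=\cC_z(X)\cap\PP(T_zZ)$ at a general point (Proposition 3.1 of \cite{HoM2}). This variety is smooth, irreducible and nonlinear; its descriptions are recalled below.

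\begin{proposition}[Theorem 1.2 of Hwang-Mok \cite{HwM01}]\label{CF}
Let $Z$ and $Z'$ be Fano manifolds of Picard number $1$ whose general VMRTs are smooth, irreducible and nonlinear. A biholomorphism between connected open subsets of $Z$ and $Z'$ which preserves VMRTs extends to an isomorphism $Z\to Z'$.
\end{proposition}

By the identity theorem we may shrink $U$ at will. We assume that all its points are general, and we put $S=f(U)$.

\begin{lemma}\label{reduction}
If $S$ lies in a translate of a Schubert variety isomorphic to $Z$, then $f$ extends to a standard embedding. If $Z$ is not homogeneous and $S$ lies in a translate of $Z$, then $f=g|_U$ for some $g\in G$.
\end{lemma}

\begin{proof}
The first claim is Proposition \ref{CF}. For the second we check that every automorphism of $Z$ comes from $G$.

The automorphisms of an odd symplectic Grassmannian are induced by linear maps preserving the skew form on $\CC^{2n+1}$ (Mihai \cite{Mi}). By Witt's theorem they extend to elements of $\Sp(2n+2)$, which acts through a Levi subgroup of $G$.

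For $Z=(B_3,\alpha_2,\alpha_3)$, the group $\Aut(Z)$ is connected of dimension $30$ (Theorem 1.11 of Pasquier \cite{Pa}). The group $P(\alpha_4)$ stabilizes $Z$ (Section 2.2 of \cite{HK}) and has graded Lie algebra $(\mathfrak{so}_7\oplus\CC)\oplus\CC^8\oplus\CC^7$. An ideal not contained in $\CC^7$ contains the nilradical. The nilradical acts nontrivially on $Z$, because its fixed locus in the ambient projective space is the projectivized spin module $\PP^7$, and $\dim Z=9$. So the image of $P(\alpha_4)$ has dimension at least $30$ and equals $\Aut(Z)$.
\end{proof}

This settles the case $Z=X$. In the other cases it remains to find $S$.

\subsection{Three elementary lemmas}

\begin{lemma}\label{segre}
Let $\cB\subset\PP^m\times\PP^n$ be a projective subbundle over $\PP^m$, and suppose that each projection contracts some line of $\cB$. Let $H_1,H_2\in\Pic(\cB)$ be the two hyperplane classes. If $H_1+H_2=L_1+L_2$ with $L_1,L_2$ nonzero and base point free, then $\{L_1,L_2\}=\{H_1,H_2\}$.
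\end{lemma}

\begin{proof}
The classes $H_1,H_2$ form a basis of $\Pic(\cB)$. The coefficients of $L_i$ are its degrees on the two lines, so they are nonnegative.
\end{proof}

Let $S\subset\Gr(k,V)$ be a connected submanifold, so that $T_ES\subset\Hom(E,V/E)$. Let $M_E\subset E$ be the intersection of the kernels of the elements of $T_ES$, and let $N_E/E$ be the sum of their images.

\begin{lemma}\label{constant}
Suppose that $M_E$ and $N_E$ have constant dimension. Suppose also that each $T_ES$ is spanned by an irreducible variety of rank one maps, on which neither the kernel nor the image is constant. Then $M_E$ and $N_E$ do not depend on $E$.
\end{lemma}

\begin{proof}
Use local coordinates on $S$. A section $e$ of the tautological bundle, viewed as a $V$-valued function, satisfies $\partial_he\equiv h(e)\bmod E$ for $h\in T_ES$. So the first derivatives of a section $m$ of the bundle $M$ are again sections of the tautological bundle. Differentiating once more gives
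$$h(\partial_{h'}m)\equiv\partial_h\partial_{h'}m\equiv h'(\partial_hm)\mod E.$$
Two general members $h,h'$ of the given variety have distinct lines as images, so for them both sides vanish. By bilinearity $h(\partial_{h'}m)=0$ for all $h,h'\in T_ES$. Thus $\partial_{h'}m\in M_E$, and $M$ is constant. For $N$, apply this to the annihilators in $V^*$.
\end{proof}

The third lemma is the same computation on an arbitrary $G/P$. For $s=f(z)$ let $\cD_s\subset T_sS$ be the span of $df(\cC_z(Z))$. Let $Y$ be a translate of a smooth Schubert variety, with stabilizer $H\subset G$, such that the base point $o=eP$ lies in the open $H$-orbit of $Y$. Then $T=T_oY$ is the image of $\fh$ in $\fg/\fp$. Let $D\subset T$ be the span of $\cC_o(Y)$, and fix a linear lift $x\mapsto\hat x$ of $D$ to $\fh$.

We say that $S$ is \emph{modeled on} $Y$ if every $\cD_s$ is a $G$-translate of $D$. After shrinking, there is then a holomorphic map $g\colon S\to G$ with $g(s)o=s$ and $g(s)D=\cD_s$. Each $x\in D$ gives a section $\xi_x=gx$ of $\cD$. The form $\theta=g^{-1}dg$ satisfies
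$$\theta(\xi_x)=\hat x+p_x,$$
where $p_x$ is a $\fp$-valued function depending linearly on $x$. The Maurer-Cartan equation $\theta([\xi,\eta])=\xi\theta(\eta)-\eta\theta(\xi)+[\theta(\xi),\theta(\eta)]$, read modulo $\fp$, becomes
\begin{equation}\label{MC}
g^{-1}[\xi_x,\xi_y]=[\hat x,\hat y]+p_xy-p_yx\qquad\text{in }\fg/\fp.
\end{equation}
Write $\Lambda_s(x,y)=[\xi_x,\xi_y]\bmod\cD_s$ for the Frobenius form $\wedge^2D\to T_sS/\cD_s$.

\begin{lemma}\label{frames}
Suppose that $S$ is modeled on $Y$.
\begin{enumerate}
\item[\rm(1)] If $\Lambda_s(x,y)=0$, then $p_xy-p_yx\in T$ at $s$.
\item[\rm(2)] If $\cD$ is bracket generating and every $p_x$ takes values in $\fh$, then $S$ lies in a translate of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{MC}, since $[\hat x,\hat y]\in\fh$. In (2), the differential of the map $S\to G/H$, $s\mapsto g(s)H$, kills $\cD$, hence also its iterated brackets. So $g(s)Y$ is independent of $s$, and it contains $s$.
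\end{proof}

\section{Embeddings into symplectic Grassmannians}

Let $X=\Gr_\omega(k,2\ell)$ with $1<k<\ell$. The space $T_EX$ consists of the $h\in\Hom(E,V/E)$ for which $\omega(h\,\cdot,\cdot)$ is symmetric on $E$. The VMRT consists of its elements of rank one:
\begin{equation}\label{vmrtC}
\cC_E(X)=\{[\lambda\otimes v]:\omega(v,\cdot)|_E\in\CC\lambda\}\subset\PP(E^*)\times\PP(V/E).
\end{equation}
The nonlinear smooth Schubert varieties are the $Z=X(F_a,F_b)$ with $0\le a\le k-2$ and
$$\text{(I)}\quad k+2\le b\le\ell\qquad\text{or}\qquad\text{(II)}\quad b\in\{2\ell-a-1,\,2\ell-a\}.$$
Put $r_1=k-a$ and $r_2=b-k$. In type (I), $Z$ is an ordinary Grassmannian of dimension $r_1r_2$. In type (II) we have $r_2>r_1$.

At a general point $E_0\in Z$ consider $\rho\colon F_b/E_0\to(E_0/F_a)^*$, $v\mapsto\omega(v,\cdot)$. This map is zero in type (I) and surjective in type (II). In both types $\Ker\rho\neq0$. The VMRT of $Z$ is
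$$\cB=\{([\lambda],[v]):\rho(v)\in\CC\lambda\}\subset\PP^{r_1-1}\times\PP^{r_2-1}.$$
It spans $T_{E_0}Z$, because squares span the symmetric forms. It is a projective subbundle over the first factor. Both projections are surjective with linear fibers, and both contract lines. So Lemma \ref{segre} applies to $\cB$.

\begin{lemma}\label{firstC}
For $E\in S$, the pair $(\dim E/M_E,\dim N_E/E)$ equals $(r_1,r_2)$ or $(r_2,r_1)$. In type {\rm(II)} the second alternative implies $N_E\subset E^\perp$.
\end{lemma}

\begin{proof}
The linear map $df$ sends $\cB$ into $\PP(E^*)\times\PP(V/E)$. Neither component is constant. Otherwise all nonzero elements of $T_ES$ would have rank one, and $df(\cB)=\cC_E(X)\cap\PP(T_ES)$ would be linear. By Lemma \ref{segre}, the two components are the two projections of $\cB$, in some order, followed by linear embeddings. This gives the dimensions.

If the order is reversed, then along each fiber of $\cB\to\PP^{r_1-1}$ the image $[\lambda\otimes v]$ has $[v]$ fixed and $[\lambda]$ varying. By \eqref{vmtrC} this forces $\omega(v,\cdot)|_E=0$. These vectors $v$ span $N_E/E$.
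\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for symplectic Grassmannians]
After shrinking $U$, Lemma \ref{constant} shows that $M=M_E$ and $N=N_E$ are constant. So $S\subset X(M,N)$, and $N$ is the span of the members of $S$. These members are isotropic and contain $M$, so $N\subset M^\perp$.

In type (I), the Grassmannian of all $k$-spaces between $M$ and $N$ has dimension $r_1r_2$. So $S$ is open in it, and all its members are isotropic. Any two vectors of $N$ lie in one of them, since $r_1,r_2\ge2$. Hence $N$ is isotropic, and $X(M,N)\cong Z$ is a translate of a Schubert variety.

In type (II) with the first alternative, $\dim M=a$ and $N$ has codimension $2\ell-a-b\le1$ in $M^\perp$. Then $M\subset N^\perp$ is an isotropic flag, so $X(M,N)$ is a translate of $Z$. In both cases Lemma \ref{reduction} finishes the proof.

In type (II) with the second alternative, $N$ is orthogonal to every member of $S$, hence isotropic. Therefore $k+r_1\le\ell$, and also $r_2=\dim E/M\le k$. These are the inequalities of (E1).

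Conversely, assume these inequalities. Embed $\CC^{k-r_2}\oplus(F_b/F_a)^*$ linearly in $F_\ell$ and set $f(E)=\CC^{k-r_2}\oplus\Ann(E/F_a)$. This map respects VMRTs as in Example \ref{examples}. Its image has isotropic span, so it is not a translate of a Schubert variety of type (II). It is not one of type (I) either: $\cB$ has a nontrivial birational contraction onto $\PP^{r_2-1}$, so it is not a product of projective spaces.
\end{proof}

\section{Embeddings into the $F_4$-homogeneous manifold $(F_4,\alpha_3)$}

From now on we grade $\fg=\bigoplus\fg_i$ by the coefficient of the marked root. We take $B$ to be the negative Borel subgroup, so that $\fp=\bigoplus_{i\le0}\fg_i$.

Let $X=(F_4,\alpha_3)$, of dimension $20$. The following descriptions are from Hwang-Mok \cite{HwM04} and Section 3 of Hong-Kwon \cite{HK}. We have $\fg_0=\mathfrak{sl}(E)\oplus\mathfrak{sl}(Q)\oplus\CC$ with $\dim E=3$ and $\dim Q=2$, and
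$$\fg_1=E\otimes Q,\qquad\fg_2=E^*\otimes S^2Q,\qquad\fg_3=Q,\qquad\fg_4=\wedge^2E^*.$$
Put $W=\fg_1\oplus\fg_2\subset\fg/\fp$ and $W_q=(E\otimes q)\oplus(E^*\otimes q^2)$ for $0\neq q\in Q$. The VMRT
$$\cA=\{[e\otimes q+\varphi\otimes q^2]:\langle\varphi,e\rangle=0\}$$
is fibered over $\PP(Q)$ in quadrics $\QQ^4\subset\PP(W_q)$. An element $b\in\fg_{-1}$ is a family of skew maps $b_q\colon E^*\to E$ depending linearly on $q$. It acts on $W$ by
\begin{equation}\label{shear}
e\otimes q+\varphi\otimes q^2\longmapsto b_q\varphi\otimes q,
\end{equation}
and $\fg_i$ acts trivially on $W$ for $i\le-2$.

For $F\subset E$ and $K\subset F^\perp\subset E^*$, put $D(F,K)=(F\otimes Q)\oplus(K\otimes S^2Q)$, and call $(\dim F,\dim K)$ its \emph{type}. The group $\SL(E)$ is transitive on each type. Translate $Z$ so that $o$ is a general point of it, and use the notation of Section 2.2 with $Y=Z$. Then $\cB=\cC_o(Z)=\cA\cap\PP(D)$, with $D$ as in the table.
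$$\begin{array}{c|c|c|c|c}
Z&\dim Z&D&H\text{ contains a conjugate of}&\dim P\cdot D\\ \hline
(B_3,\alpha_3)&6&W_q&P(\alpha_4)&1\\
(C_3,\alpha_2)&7&\text{type }(2,1)&P(\alpha_1)&2\\
(C_2,\alpha_2,\alpha_1)&5&\text{type }(1,1)&P(\alpha_1)\cap P(\alpha_4)&3+2\\
(B_3,\alpha_2,\alpha_3)&9&\text{type }(1,2)&P(\alpha_4)&2+2
\end{array}$$
The last column is the dimension of the orbit of $D$ in the Grassmannian of $W$. It counts the choice of $[q]$ or of $(F,K)$, and two more parameters from \eqref{shear} when $\dim F=1$.

\begin{lemma}\label{factsF}
The stabilizer of $D$ in $\fp$ is $\fp\cap\fh$. Moreover $T\cap W=D$, and $\cD$ is bracket generating.
\end{lemma}

\begin{proof}
The stabilizer contains $\fp\cap\fh$, whose codimension in $\fp$ is $\dim G/H-20+\dim Z$. The four parabolic subgroups in the table have codimensions $15,15,20,15$. So the codimension of $\fp\cap\fh$ is at most $\dim P\cdot D$, which proves the first claim.

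The other claims are clear when $D=T$, that is, outside type $(1,2)$. In that type $D$ is a hyperplane of $T$. By equivariance, the nonzero bracket $\wedge^2\fg_2\to\fg_4$ is, up to a scalar,
$$[\varphi\otimes q^2,\varphi'\otimes q'^2]=(q\wedge q')^2\,\varphi\wedge\varphi'.$$
It does not vanish on $K\otimes S^2Q$. So some $[\hat x,\hat y]$ gives an element of $T$ outside $W$, and both claims follow.
\end{proof}

The use of \eqref{shear} in the next proof follows the treatment of planes in $\QQ^4$ in Section 3 of Hong-Kwon \cite{HK}.

\begin{proposition}\label{firstF}
After shrinking $U$, the manifold $S$ is modeled on $Z$.
\end{proposition}

\begin{proof}
Translating by $G$, we view $df$ at a given point as an injective linear map $\iota\colon D\to W$ with $\iota(\cB)=\cA\cap\PP(\iota D)$. If $\cB=\QQ^4$, then its map to $\PP(Q)$ is constant, so $\iota D$ is some $W_q$.

Now let $D=D(F,K)$. Then $\cB$ is a scroll of degree at least $3$, so it is not a linear section of a quadric. Hence $\iota(\cB)$ does not lie in a fiber of $\cA$. Apply Lemma \ref{segre} to
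$$\cB\subset\PP(Q)\times\PP(F\oplus(K\otimes Q)),$$
with $L_1,L_2$ pulled back from $\cA\subset\PP(Q)\times\PP(E\oplus(E^*\otimes Q))$. Since $L_1^2=0\ne H_2^2$, we get $L_1=H_1$. After acting by $\SL(Q)$, we may therefore assume that $\iota$ commutes with the projections to $\PP(Q)$. Comparing degrees of homogeneity in $q$ gives
$$\iota(e\otimes q+\varphi\otimes q^2)=(ue+c_q\varphi)\otimes q+v\varphi\otimes q^2$$
for linear maps $u\colon F\to E$, $v\colon K\to E^*$ and $c_q\colon K\to E$. Here $u$ is injective and $c_q$ is linear in $q$. The equation of $\cA$ gives
\begin{equation}\label{isotropy}
\langle v\varphi,ue\rangle=0,\qquad\langle v\varphi,c_q\varphi\rangle=0.
\end{equation}

Suppose that $v$ is injective. By \eqref{isotropy}, $c_qv^{-1}\colon vK\to E$ extends to a skew map $b_q\colon E^*\to E$, which we can choose linear in $q$. Then $\iota D=\exp(b)\,D(uF,vK)$ is a $P$-translate of $D$.

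Suppose instead that $v\varphi_0=0$ with $\varphi_0\ne0$. Polarizing \eqref{isotropy}, we see that $\iota$ maps $(F\otimes Q)\oplus(\varphi_0\otimes S^2Q)$ into $(vK)^\perp\otimes Q$. The first space has dimension at least $5$, so $v=0$. Hence $\iota D\subset\fg_1$, the type is $(1,1)$, and $T_sS$ is a hyperplane in the $G$-invariant distribution defined by $\fg_1$. This is a closed condition on $s$. If it held on all of $S$, then the bracket $\wedge^2\fg_1\to\fg_2$ would vanish on a hyperplane of $\fg_1$, and so would have rank at most $5$. But this bracket is onto and $\dim\fg_2=9$. So after shrinking, $v$ is injective at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $(F_4,\alpha_3)$]
By Lemmas \ref{reduction}, \ref{frames} and \ref{factsF}, it suffices to show at each point $s$ that $p_xD\subset D$ for all $x\in D$. We know that
\begin{equation}\label{symF}
p_xy\equiv p_yx\mod D\qquad\text{whenever }\Lambda_s(x,y)=0,
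\end{equation}
and that $\Lambda_s=0$ outside type $(1,2)$.

Let $D=W_q$, and choose $n\in\mathfrak{sl}(Q)$ with $nq\notin\CC q$. Modulo the stabilizer of $D$ we have $p_x=\lambda(x)n$ for a linear form $\lambda$. The map $n\colon D\to W/D$ is injective. So \eqref{symF} gives $\lambda(x)y=\lambda(y)x$ for all $x,y$, and $\lambda=0$.

Let $D=D(F,K)$ and put $D_q=D\cap W_q$. The summand $\mathfrak{sl}(Q)\oplus\CC$ of $\fp$ preserves $D$, so we may discard this component of $p_x$. What remains preserves each $W_q$ and is skew for its quadratic form. Take $x\in D_q$ and $y\in D_{q'}$ with $q,q'$ independent. The images of $W_q$ and $W_{q'}$ in
$$W/D=((E/F)\otimes Q)\oplus((E^*/K)\otimes S^2Q)$$
meet in zero. So \eqref{symF} gives $p_xy\in D$ whenever $\Lambda_s(x,y)=0$.

In type $(1,2)$ the form $\Lambda_s$ takes values in a line, so the map $D_{q'}\to W_{q'}/D_{q'}$ induced by $p_x$ has rank at most one. Here $D_{q'}$ is maximal isotropic in $W_{q'}$, so this map is a skew form on $D_{q'}$. Its rank is even, hence zero.

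In every type, then, $p_xD_{q'}\subset D$ for $x\in D_q$ and $q'\notin\CC q$. These spaces $D_{q'}$ span $D$, and so do the spaces $D_q$.
\end{proof}

\section{Embeddings into manifolds associated to a long root}

Let $\alpha$ be long. We use Section 4 of Landsberg-Manivel \cite{LM}. Every linear subspace of $X$ is a translate of a Schubert variety. The VMRT is the closed orbit in $\PP(\fg_1)$, a Segre product $X_1\times\dots\times X_t$ with $t\le3$. The diagrams of the $X_j$ are obtained by deleting $\alpha$ and marking its neighbors. At most one $X_j$ is nonlinear, and none is if $t=3$. A nonlinear $X_j$ is a Veronese variety if it is joined to $\alpha$ by a multiple edge, and otherwise a minimally embedded Hermitian symmetric space.

In the same way $\cC_o(Z)=\prod Z_i$, where $Z_i\subset X_i$ is given by a subdiagram. We omit the $Z_i$ which are points. Call $f$ \emph{collapsing} if $\cC_z(Z)$ has two factors and $df$ sends it into a single factor of $\cC_{f(z)}(X)$. We prove Theorem \ref{main} by induction on the rank of $G$.

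\begin{lemma}\label{firstL}
If $f$ is not collapsing, then after shrinking, $S$ is modeled on a Schubert variety $Y$ whose marked diagram is isomorphic to that of $Z$.
\end{lemma}

\begin{proof}
Consider $df\colon\prod Z_i\to\prod X_j$. The hyperplane class of $Z_i$ is the sum of the pullbacks of the hyperplane classes of the $X_j$. Exactly one term is nonzero. This is clear when the class generates $\Pic(Z_i)$. Otherwise $Z_i$ and $X_i$ are Veronese embeddings by forms of the same degree, so the $i$-th term is zero or the whole class, and $t\le2$.

Let $\sigma(i)$ be the index of the nonzero term. The $j$-th component of $df$ depends only on $\prod_{\sigma(i)=j}Z_i$, and embeds this product as a linear section of $X_j$. If the product had two or more factors, then $X_j$ would be nonlinear, so $t=2$ and $f$ would be collapsing. Hence $\sigma$ is injective.

The image of $Z_i$ in $X_{\sigma(i)}$ is a translate of a Schubert variety. For linear $Z_i$ this was recalled above. For nonlinear $Z_i$ we must have $\sigma(i)=i$. The Veronese case is then clear. In the remaining case $Z_i\to X_i$ respects VMRTs, because its image is a linear section. So the induction hypothesis applies, since no exceptional pair has a Hermitian symmetric ambient space. The diagrams of these Schubert varieties, together with $\alpha$, form the diagram of $Y$. There are finitely many choices, and one of them occurs on an open subset of $S$.
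\end{proof}

The next statement also follows from Mok-Zhang \cite{MZ}. We deduce it from Lemma \ref{frames}.

\begin{proposition}\label{secondL}
In the situation of Lemma \ref{firstL}, $S$ lies in a translate of $Y$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the diagram of $Y$, and let $e_\beta$ denote root vectors. We have $B\subset P\cap H$, and $D\subset\fg_1$ is spanned by the $e_\beta\in\fg_1$ with $\beta$ supported in $\Sigma$. It generates $T$ as a Lie algebra, and $Y\cong Z$, so $\cD$ is bracket generating. By \eqref{MC}, the bracket $\wedge^2D\to\fg_2$ factors through $\Lambda_s$. These two maps have the same rank, being the Frobenius forms of $Y$ and of $Z$. So they have the same kernel.

By Lemma \ref{frames}, it now suffices to show that the space
$$\cP=\{p\in\Hom(D,\fp/(\fp\cap\fh)):p_xy\equiv p_yx\bmod T\text{ whenever }[x,y]=0\}$$
is zero. It is stable under $P\cap H$, and the translates of $e_\alpha$ under this group span $D$. So we need only show that $R=\{p_{e_\alpha}:p\in\cP\}$ is zero.

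The line $\CC e_\alpha\subset\fg/\fp$ is $B$-stable, so $R$ is a $B$-module. Suppose that $R\ne0$. Then it contains some $e_\mu\notin\fh$, and $\mu$ involves a simple root $\delta$ with $e_\delta\notin\fh$. Such a $\delta$ lies outside $\Sigma$ and is adjacent to it. One can pass from $\mu$ to $\delta$ through roots by subtracting simple roots, so $e_\delta\in R$. Fix $p\in\cP$ with $p_{e_\alpha}=e_\delta$.

We claim that some root $\beta$ of $D$ satisfies $(\beta,\alpha)=0$ and $(\beta,\delta)<0$. Start with the sum of the simple roots on the path from $\alpha$ to $\delta$, omitting $\delta$. Its pairing with $\alpha^\vee$ is $1$ or $2$. Climb to the highest weight of $D$ by adding simple roots of $\Sigma\setminus\{\alpha\}$. The inner product with $\delta$ stays negative. As $\alpha$ is long, each step lowers the pairing with $\alpha^\vee$ by $0$ or $1$. The final pairing is at most $0$. Indeed, otherwise every root of $D$ other than $\alpha$ would differ from $\alpha$ by a root, so $\cC_o(Y)$ would be open in $\PP(D)$, hence linear. So the pairing vanishes at some step, which proves the claim.

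Now $\beta+\delta$ is a root. The vectors $\alpha+\beta$ and $\beta+\delta-\alpha$ are longer than $\alpha$, so they are neither roots nor zero. Thus $[e_\alpha,e_\beta]=0$, and
$$[e_\delta,e_\beta]\equiv[p_{e_\beta},e_\alpha]\mod T.$$
The left side is a nonzero multiple of $e_{\beta+\delta}$. This root vector occurs neither in $T$ nor in $[\fp,e_\alpha]$, a contradiction.
\end{proof}

\begin{lemma}\label{list}
A collapsing map is not standard. One exists if and only if $(X,Z)$ is of type {\rm(E2)}.
\end{lemma}

\begin{proof}
The factors of the VMRT of a smooth Schubert variety have Picard number $1$ and lie in different $X_j$. This gives the first claim.

For $X$ in (E2), the root $\alpha$ and the diagram of the nonlinear factor define a Schubert variety $X^+$. It is a quadric of dimension at least $5$, the spinor variety $(D_{d_X},\alpha_{d_X})$, $(E_6,\alpha_6)$ or $(E_7,\alpha_7)$. Each contains $\Gr(2,d_X)$ as a linear section. In the last three cases this is the classical section by the summand $\wedge^2\CC^{d_X}$ of the half-spin module, of $\CC^{27}$, or of $\CC^{56}$ (cf.\ Zhang \cite{Zh}). The inclusion $\Gr(2,d)\subset\Gr(2,d_X)\subset X^+\subset X$ respects VMRTs and is collapsing.

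Conversely, let $f$ be collapsing. Then $t=2$, and we may take $X_1$ to be linear and $Z_1=\PP^a$. The product $\PP^a\times Z_2$ is a linear section of $X_2$. So $X_2$ is nonlinear and contains lines, which means that $X$ is in the table of (E2). In types $B$ and $D$, the factor $X_2$ is a quadric. Hence so is $\PP^a\times Z_2$, and $Z=\Gr(2,4)$.

In type $E$, pass to the lines through a point of $\PP^a\times Z_2$. The VMRT $\cM$ of $X_2$ has a linear section $\cM_1\sqcup\cM_2$, where $\cM_1=\PP^{a-1}$, $\cM_2$ is the VMRT of $Z_2$, and the two spans are disjoint. So no line of $\cM$ meets both pieces. There are three cases.

(i) $\cM=\PP^1\times\PP^{d_X-3}$. The two pieces have disjoint images under both projections. So each lies in a fiber over $\PP^1$ and is linear, and $Z_2=\PP^b$ with $a+b\le d_X-2$. Since $a=1$ or $d_X=5$, one of $a,b$ equals $1$, and $Z=\Gr(2,a+b+2)$.

(ii) $\cM=\Gr(2,5)$. The pieces are families of lines sweeping out disjoint subvarieties of $\PP^4$. So one is a single line, and the other sweeps out at most a surface and has dimension at most $2$. A nonlinear $\cM_2$ would have dimension at least $4$. Hence $Z=\Gr(2,d)$ with $d\le6$.

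(iii) $\cM=(D_5,\alpha_5)$, a family of isotropic $5$-spaces in $\CC^{10}$. Here $a=1$, and $Z_2$ is $\QQ^8$ or $\PP^b$ with $b\le5$. Suppose that $Z_2=\QQ^8$. By the induction hypothesis, $\cM_2=\QQ^6$ consists of the members of $\cM$ containing a fixed isotropic vector $w$. Write $\cM_1=\{L\}$. Any $3$-space in $L\cap w^\perp$ lies in a member of $\cM_2$, and this member is joined to $L$ by a line. This is a contradiction, so $Z=\Gr(2,b+3)$ with $b+3\le8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for long roots]
If $f$ is not collapsing, it extends to a standard embedding by Proposition \ref{secondL} and Lemma \ref{reduction}. Lemma \ref{list} gives the remaining assertions.
\end{proof}

\end{document}
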